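\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\vq}{\mathbf{q}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\cf}{c_B^f}
\newcommand{\crv}{c_A^r}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{A sharp symmetry relation in chemical kinetics without microscopic reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The kinetic curves of a time-reversible reaction started from pure reactant and from pure product are known to be proportional, the factor being the equilibrium constant. It is shown that this symmetry is the limiting case of a relation that survives when microscopic reversibility is broken. The two curves and the equilibrium constant define two angles, whose difference never exceeds a single angle $\theta$ that measures the irreversibility. For inertial Langevin dynamics with Lorentz or Berry forces, $\theta$ is the Hall angle; for driven reaction networks, $\tan\theta$ is a cycle affinity divided by $2\pi$. The relation holds at all times and involves neither the potential, nor the number of degrees of freedom, nor the number of cycles. Solvable models show that $\theta$ cannot be reduced in either case, and a limit on spin-selective reaction yields is obtained as an application.
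\end{abstract}

\maketitle

Let two species interconvert, $A \leftrightharpoons B$, possibly in the presence of intermediates and side products. In a forward experiment the sample starts as pure $A$, in local equilibrium, and the fraction $\cf(t)$ of $B$ is recorded. In a reverse experiment it starts as pure $B$ and the fraction $\crv(t)$ of $A$ is recorded. Adib \cite{adib} showed that for time-reversible dynamics
\begin{equation} \label{adib}
  \frac{\cf(t)}{\crv(t)} = K
\end{equation}
at all $t>0$, where $K=c_B/c_A$ is the ratio of the stationary concentrations. The same reciprocity holds in first-order networks with detailed balance \cite{yablonsky}. Its strength is that nothing about the mechanism has to be known. Its weakness is the hypothesis of reversibility, which excludes magnetic fields, the Berry forces produced by spin-orbit coupling, and chemical driving. Under any of these the two sides of Eq.~(\ref{adib}) can differ by an arbitrarily large factor, as will be seen below.

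In this paper Eq.~(\ref{adib}) is extended to all three situations. Define two angles in $[0,\pi/2]$ by
\begin{equation} \label{angles}
  \sin^2\alpha^f = \frac{\ln \cf}{\ln (\cf \crv)}, \qquad
  \sin^2\alpha^r = \frac{\ln (K\crv)}{\ln (\cf \crv)},
\end{equation}
so that Eq.~(\ref{adib}) reads $\alpha^f=\alpha^r$. The result is that, {\em at all times},
\begin{equation} \label{main}
  |\alpha^f(t) - \alpha^r(t)| \le \theta ,
\end{equation}
where
\begin{equation} \label{theta}
  \tan\theta = \frac{\omega_c}{\gamma}
  \qquad \text{or} \qquad
  \tan\theta = \frac{F}{2\pi}.
\end{equation}
The first expression applies to Langevin dynamics with inertia, friction coefficient $\gamma$ and cyclotron frequency $\omega_c$, for which $\theta$ is the Hall angle. The second applies to a network whose stationary current is carried by cycles of affinity at most $F$, in units of $k_BT$. Both classes are specified precisely below. The two concentrations can only vanish together, and if both equal one then $K=1$; these trivial cases are left out of Eq.~(\ref{angles}).

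With $S=-\ln(\cf\crv)$, the definitions give
\begin{equation*}
  \ln\frac{\cf}{K\crv} = S\,\sin(\alpha^r+\alpha^f)\,\sin(\alpha^r-\alpha^f).
\end{equation*}
Equation~(\ref{main}) is therefore equivalent to
\begin{multline} \label{logform}
  \left|\ln\frac{\cf}{K\crv}\right| \le \tan\theta\,
  \Big[ \sqrt{\ln\cf\,\ln\crv} \\
  + \sqrt{\ln(\cf/K)\,\ln(K\crv)}\, \Big],
\end{multline}
the bracket being $S\sin(\alpha^r+\alpha^f)\cos(\alpha^r-\alpha^f)$. It also implies that the left side of Eq.~(\ref{logform}) is at most $S\sin\theta$. For $K=1$ it becomes a power law,
\begin{equation} \label{power}
  \frac{1-\sin\theta}{1+\sin\theta} \le \frac{\ln\cf(t)}{\ln\crv(t)} \le \frac{1+\sin\theta}{1-\sin\theta}.
\end{equation}

These relations belong to a wider effort to find what is left of reciprocity once time reversal fails. In a magnetic field, the Onsager--Casimir relations \cite{casimir} compare two different systems, with opposite fields. Reversal of the field can be avoided when a suitable spatial symmetry is available \cite{bonella}, but I am not aware of a previous bound on the failure of Eq.~(\ref{adib}) in a general potential. For driven networks, Ohga, Ito and Kolchinsky \cite{ohga} bounded the asymmetry of cross-correlations at vanishing lag by $F/2\pi$. At finite lag, differences of correlation functions have been bounded through the entropy production \cite{finite}.

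The closest result is that of Liang and Pigolotti \cite{liang}, who showed for networks that the left side of Eq.~(\ref{logform}) is at most the sum $F_{\rm sum}$ of the affinities of {\em all} cycles. That sum grows with the network, whereas Eq.~(\ref{logform}) involves the affinity of one cycle. Since $\sin\theta\le F/2\pi$, the present bound is the stronger one whenever $\cf\crv>\exp(-2\pi F_{\rm sum}/F)$; theirs remains better for few cycles and very small concentrations.

A few limits are worth noting ahead of the derivation. For $\theta=0$, Eq.~(\ref{main}) reduces to Eq.~(\ref{adib}); this includes frictionless Hamiltonian dynamics in the canonical ensemble \cite{adib} and balanced networks \cite{yablonsky}. For an ergodic system the two angles merge as $t\to\infty$. If $A$ and $B$ exhaust all configurations, the stationary probabilities of $A\to B$ and $B\to A$ must balance, and Eq.~(\ref{adib}) holds for any $\theta$. Departures from it thus need a third region, such as an intermediate or a competing product, about which Eq.~(\ref{main}) assumes nothing.

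The first class of dynamics is, in mass-weighted coordinates and with $k_BT=1$,
\begin{equation} \label{langevin}
  \dot{\vq}=\vp, \qquad
  \dot{\vp} = -\nabla U - \Gamma\vp + W\vp + \sqrt{2}\,\sigma\,\boldsymbol{\xi}(t),
\end{equation}
where $\boldsymbol{\xi}$ is standard white noise. The potential $U(\vq)$ is smooth on an open set of any dimension, its sublevel sets are compact, and $e^{-U}$ is integrable. The matrices $\sigma(\vq)$ and $W(\vq)$ are smooth, $\sigma$ is bounded, and $\Gamma=\sigma\sigma^T$. The gyroscopic force $W\vp$ is assumed to have the form
\begin{equation} \label{hall}
  W=\sigma\,\Omega\,\sigma^T, \qquad \Omega^T=-\Omega, \qquad \|\Omega\|\le\tan\theta .
\end{equation}
For charged particles with scalar friction, $\|\Omega\|$ is the largest ratio $\omega_c/\gamma$. The matrix $\Gamma$ may be singular, so neutral degrees of freedom can be frictionless. The stationary density is $\rho\propto e^{-H}$ with $H=\vp^2/2+U$, and the species are measurable sets of configurations $\vq$.

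The second class consists of finite irreducible jump processes, with rates $k_{ij}$ from $i$ to $j$ and with $k_{ji}>0$ whenever $k_{ij}>0$. Parallel channels are counted as separate edges, and the species are sets of states. Let $\rho_i$ be the stationary distribution and $T_{ij}=\rho_ik_{ij}$. The net current is conserved, so it is a sum of positive currents $J_C$ around cycles $C$ that follow its direction on every edge \cite{cycles}. The assumption is that, for one such decomposition,
\begin{equation} \label{affinity}
  F_C \equiv \sum_{(i\to j)\in C}\ln\frac{k_{ij}}{k_{ji}} \le F = 2\pi\tan\theta .
\end{equation}
The largest cycle affinity of the network is always an admissible $F$. In both classes, each experiment starts from $\rho$ restricted to the initial species, and $c_A,c_B>0$ are the weights of the species under $\rho$.

The derivation rests on an $H$-theorem for a pair of solutions. Let $\av{\cdot}$ be the average over $\rho$, and let $P_tg$ be the expected value of $g$ at time $t$ as a function of the initial state. Let $\tilde P_t$ be the same operator for the conjugate dynamics, obtained by replacing $W$ with $-W$, or $k_{ij}$ with $T_{ji}/\rho_i$. The conjugate dynamics has the same $\rho$ and $\theta$, and
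\begin{equation} \label{casimir}
\begin{split}
  \av{1_A\,P_t1_B} &= c_A\,\cf, \\
  \av{1_A\,\tilde P_t1_B} &= \av{1_B\,P_t1_A} = c_B\,\crv ,
\end{split}
\end{equation}
where $1_A$ and $1_B$ are indicator functions. For networks, $\tilde P_t$ is simply the adjoint of $P_t$; the Langevin case is checked below. Neither quantity in Eq.~(\ref{casimir}) can exceed $c_A$ or $c_B$. Hence $\cf\le K$ and $K\crv\le1$, and the angles are well defined. One may take $\theta>0$, since the case $\theta=0$ follows by letting $\theta$ decrease to zero.

Choose $a>1$ and $b>0$ such that
\begin{equation} \label{ab}
  (a-1)(b+1)\cos^2\theta \ge ab ,
\end{equation}
or equivalently $\kappa-1\ge ab\tan^2\theta$ with $\kappa=a-b$. For a smooth function $g$ of the configuration, bounded between positive constants and with bounded derivatives, put $u=P_tg$ and $v=\tilde P_tg$. The $H$-theorem states that
\begin{equation} \label{H}
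  \frac{d\Phi}{dt}\le0, \qquad \Phi=\av{h(u,v)}, \qquad h=u^av^{-b}.
\end{equation}
The method of pairing two solutions in a function that is convex relative to their two coefficient matrices is borrowed from Carbonaro and Dragi\v{c}evi\'c \cite{carbonaro}, who used it for elliptic operators with complex coefficients (see also \cite{bennett}). For uniformly elliptic diffusions, comparisons by powers can also be read off from Gaussian estimates \cite{aronson}, but with constants that depend on the dimension.

Granting Eq.~(\ref{H}) for the moment, write $1_Au=(1_Av)^{b/a}\,h^{1/a}\,1_A^{(\kappa-1)/a}$. The three exponents are positive and add up to one. H\"older's inequality and $\Phi(t)\le\Phi(0)=\av{g^\kappa}$ then give
\begin{equation*}
  \av{1_Au}^a \le \av{1_Av}^b\,\av{g^\kappa}\,c_A^{\kappa-1}.
\end{equation*}
Let $g$ tend to $1_B$ boundedly and in $L^1(\rho)$. Since $\rho$ is stationary, all the averages converge, and Eq.~(\ref{casimir}) yields
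\begin{equation} \label{holder}
  (\cf)^a \le K\,(K\crv)^b, \qquad (K\crv)^a \le K\,(\cf)^b ,
\end{equation}
the second inequality being the first one applied to the conjugate dynamics. In particular, the two concentrations vanish together. Because $\ln K=S(\cos^2\alpha^f-\sin^2\alpha^r)$, the logarithm of the first inequality is
\begin{equation} \label{line}
  (b+1)\sin^2\alpha^r \le 1+(a-1)\sin^2\alpha^f .
\end{equation}
Suppose that $\alpha^r>\alpha^f+\theta$. Pick $\beta$ strictly between $\alpha^f$ and $\alpha^r-\theta$, and set $a=\cot\theta\cot\beta$ and $b=\cot\theta\cot(\beta+\theta)$. Then
\begin{equation*}
  a-1=\frac{\cos(\beta+\theta)}{\sin\theta\,\sin\beta}, \qquad
  b+1=\frac{\cos\beta}{\sin\theta\,\sin(\beta+\theta)} .
\end{equation*}
These values satisfy Eq.~(\ref{ab}) with equality, and also
\begin{equation*}
  (b+1)\sin^2(\beta+\theta)=1+(a-1)\sin^2\beta .
\end{equation*}
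As $\alpha^r>\beta+\theta$ and $\alpha^f<\beta$, this contradicts Eq.~(\ref{line}). The second inequality in Eq.~(\ref{holder}) excludes $\alpha^f>\alpha^r+\theta$ in the same way, and Eq.~(\ref{main}) follows.

It remains to establish the $H$-theorem, and a separate proof is given for each class. For Eq.~(\ref{langevin}), questions of regularity are avoided by first freezing the motion at high energy. Let $\chi$ be a smooth function of $H$, equal to one for $H\le E$ and to zero for $H\ge E+1$. With the Liouville operator $X=\vp\cdot\nabla_{\vq}-\nabla U\cdot\nabla_{\vp}$, define
\begin{equation*}
  L_\pm u = \chi^2Xu + e^{H}\nabla_{\vp}\cdot\big[e^{-H}\chi^2(\Gamma\pm W)\nabla_{\vp}u\big].
\end{equation*}
For $H<E$ these are the generators of Eq.~(\ref{langevin}) and of its conjugate. They belong to stochastic equations with smooth, compactly supported coefficients. Thus $u$ and $v$ are smooth, lie between the bounds of $g$, and obey $\partial_tu=L_+u$ and $\partial_tv=L_-v$ \cite{kunita}, and integration by parts produces no boundary terms.

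It shows first that $\av{L_\pm u}=0$, so that $\rho$ is stationary. It shows next that the adjoint of $L_+$ is $\Theta L_-\Theta$, where $\Theta$ reverses the momenta. The average $\av{(P_sg_1)\,\Theta\tilde P_{t-s}g_2}$ is therefore independent of $s$. For functions of $\vq$ alone this gives $\av{g_2P_tg_1}=\av{g_1\tilde P_tg_2}$, and hence Eq.~(\ref{casimir}).

In $d\Phi/dt=\av{h_uL_+u+h_vL_-v}$, the Liouville terms combine into $\av{\chi^2Xh}=0$. This is the step that removes the potential from the result. Integrating the remaining terms by parts, with $\vy=\sigma^T\nabla_{\vp}\ln u$ and $\vz=\sigma^T\nabla_{\vp}\ln v$, one finds
\begin{multline} \label{dphi}
  \frac{d\Phi}{dt} = -\Big\langle \chi^2h\,\big[a(a-1)|\vy|^2+b(b+1)|\vz|^2 \\
  -2ab\;\vz\cdot(1+\Omega)\vy\big]\Big\rangle .
\end{multline}
Since $\Omega$ is antisymmetric,
\begin{equation*}
  |(1+\Omega)\vy|^2=|\vy|^2+|\Omega\vy|^2\le|\vy|^2\sec^2\theta .
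\end{equation*}
The bracket in Eq.~(\ref{dphi}) is thus nonnegative by Eq.~(\ref{ab}). This proves Eq.~(\ref{H}), and with it Eq.~(\ref{holder}), for every $E$.

To remove the cutoff, note that under Eq.~(\ref{langevin}) the drift of $H$ is $\mathrm{tr}\,\Gamma-\vp\cdot\Gamma\vp$, which is bounded above. From any initial point, the probability of reaching the level $E$ before time $t$ therefore vanishes as $E\to\infty$. The frozen and the true trajectories coincide until that level is reached, and $K$ does not depend on $E$. Equations~(\ref{casimir}) and (\ref{holder}) and the bounds $\cf\le K$, $K\crv\le1$ consequently pass to the limit, which is all that was needed for Eq.~(\ref{main}).

For a network, write $\phi=h_u$ and $\psi=h_v$, and orient each edge so that $T_{ij}\ge T_{ji}$. The edge contributes
\begin{equation} \label{edge}
  (T_{ij}\phi_i-T_{ji}\phi_j)\,\Delta u + (T_{ji}\psi_i-T_{ij}\psi_j)\,\Delta v
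\end{equation}
to $d\Phi/dt$, where $\Delta u=u_j-u_i$ and similarly for the other functions. If $T_{ij}=T_{ji}$, this equals $-T_{ij}(\Delta\phi\,\Delta u+\Delta\psi\,\Delta v)$, which is not positive because Eq.~(\ref{ab}) makes $h$ convex.

Otherwise, let $J=T_{ij}-T_{ji}$ and $\ell=\ln(T_{ij}/T_{ji})$. In the spirit of cable systems \cite{varopoulos}, replace the edge with the interval $0\le x\le\ell$, placing $i$ at $x=0$. Interpolate both $v$ and $\phi$ by linear combinations of $1$ and $e^x$; these are monotonic, and hence stay positive. Define $u(x)$ through $\phi=au^{a-1}v^{-b}$, and let $\psi(x)=h_v(u,v)$. With primes denoting $d/dx$, one has $v''=v'$ and
\begin{gather*}
  J(\phi-\phi')=T_{ij}\phi_i-T_{ji}\phi_j \quad\text{for all } x, \\
  Jv'(0)=T_{ji}\,\Delta v, \qquad Jv'(\ell)=T_{ij}\,\Delta v .
\end{gather*}
The contribution (\ref{edge}) is therefore exactly
\begin{equation*}
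  J\int_0^\ell\big[(\phi-\phi')u'-(\psi+\psi')v'\big]\,dx .
\end{equation*}
Now split each $J$ into the cycle currents $J_C$. The intervals along a cycle join into a circle of length $F_C$, since the factors $\rho_i$ cancel around it, and $u$ and $v$ are continuous and piecewise smooth on this circle. It suffices to show that the integral $I_C$ around each circle is not positive.

With $y=u'/u$ and $z=v'/v$, the integrand is
\begin{equation*}
  h\,\big[ay+bz-a(a-1)y^2+2ab\,yz-b(b+1)z^2\big].
\end{equation*}
Introduce $r=\sqrt h$ and $\delta=\ln(u/v)$, so that $ay-bz=2r'/r$ and $y-z=\delta'$. Multiplied by $\kappa$, the integrand becomes
\begin{equation*}
  (a+b)h'-2ab\,r^2\delta'-4(\kappa-1)\,r'^2-ab\,r^2\delta'^2 ,
\end{equation*}
whose first term integrates to zero. The second term is controlled by the isoperimetric inequality, as in the short-time argument of Ref.~\cite{ohga}. In Fourier form, this inequality states that any continuous, piecewise smooth complex function $f$ on the circle obeys
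\begin{equation*}
  \Big|\oint \mathrm{Im}\,(\bar f f')\,dx\Big| \le \frac{F_C}{2\pi}\oint|f'|^2dx ,
\end{equation*}
because $|n|\le n^2$ for each mode number $n$. Taking $f=r\exp[i\delta/(2\tan\theta)]$ and using Eq.~(\ref{affinity}),
\begin{equation*}
  2\,\Big|\oint r^2\delta'\,dx\Big| \le \oint\big(4\tan^2\theta\;r'^2+r^2\delta'^2\big)\,dx .
\end{equation*}
Hence $\kappa I_C\le-4(\kappa-1-ab\tan^2\theta)\oint r'^2dx$, which is not positive by Eq.~(\ref{ab}). This completes the proof.

That $\theta$ cannot be reduced is shown by two solvable models, which share one calculation. Suppose that the stationary values $Z_0$ and $Z_t$ of a complex observable are jointly circular Gaussian, with $\av{|Z|^2}=1$, $\av{Z_t\bar Z_0}=\zeta$ and $|\zeta|<1$. Given $Z_0$, the variable $Z_t$ then has mean $\zeta Z_0$ and variance $1-|\zeta|^2$. Write
\begin{equation*}
  w=\frac{1-\zeta}{1+\zeta}=|w|\,e^{-i\vartheta},
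\end{equation*}
and assume $\vartheta>0$. Let $A$ and $B$ be the unit disks in the $Z$ plane centered at $R(1-D)$ and $R(1+D)$, respectively, for a complex $D\ne0$. As $R\to\infty$, the Gaussian densities give, up to terms of order $R$,
\begin{gather*}
  -\ln\cf = M\,|w+D|^2, \qquad -\ln\crv = M\,|w-D|^2, \\
  -\ln(K\crv) = M\,|\bar w+D|^2 ,
\end{gather*}
where $M=R^2/\mathrm{Re}\,w$. For $D=-we^{-2i\beta}$, the three squared moduli are $4|w|^2$ times $\sin^2\beta$, $\cos^2\beta$ and $\sin^2(\beta+\vartheta)$. Thus
\begin{equation} \label{saturate}
  \alpha^f\to\beta, \qquad \alpha^r\to\beta+\vartheta
\end{equation}
for any $0\le\beta\le\pi/2-\vartheta$. Meanwhile $\cf/(K\crv)$ diverges, so no bound on this ratio can depend on $\theta$ alone.

The first model is a single charged particle in the planar trap $U=\epsilon\vq^2/2$, with $Z=\sqrt{\epsilon/2}\,(q_1+iq_2)$. Its correlation function solves $\ddot\zeta+\lambda\dot\zeta+\epsilon\zeta=0$, with $\lambda=\gamma+i\omega_c$, $\zeta(0)=1$ and $\dot\zeta(0)=0$. For a weak trap,
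\begin{equation*}
  w=\frac{\epsilon}{2}\left[\frac{t}{\lambda}-\frac{1-e^{-\lambda t}}{\lambda^2}\right]+O(\epsilon^2).
\end{equation*}
Letting $\epsilon\to0$ and then $t\to\infty$ gives $\vartheta\to\arg\lambda=\theta$, for any $\gamma$ and $\omega_c$. The same model shows that friction is indispensable. If $\gamma=0$ and $\epsilon=15\omega_c^2/4$, every trajectory has $Z_t=-iZ_0$ at $t=\pi/\omega_c$. For two adjacent quadrants one then finds $\cf=1$, $\crv=0$ and $K=1$, however weak the field.

The second model consists of $N$ independent molecules, each moving on a ring of $n\ge3$ states with rates $e^{\pm F/2n}$. Its current decomposes into cycles of affinity $F$, in which one molecule goes around while the others wait. Let $Z=N^{-1/2}\sum_me^{2\pi ix_m/n}$, where $x_m$ is the state of molecule $m$. By the central limit theorem, the calculation above applies as $N\to\infty$, with $\zeta=e^{-\mu t}$ and
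\begin{equation*}
  \mu=2\cosh\frac{F}{2n}\Big(1-\cos\frac{2\pi}{n}\Big)-2i\sinh\frac{F}{2n}\,\sin\frac{2\pi}{n}.
\end{equation*}
As $t\to0$, $\tan\vartheta\to\tanh(F/2n)\cot(\pi/n)$, which tends to $F/2\pi$ for large $n$.

Weakening or reversing the field or the driving covers the remaining values of $\alpha^r-\alpha^f$. In each class, therefore, the closure of the set of attainable pairs $(\alpha^f,\alpha^r)$ is exactly the band (\ref{main}). Two qualifications apply. The edge of the band is approached here at small concentrations, and further constraints may exist when they are of order one. Also, the second model contains longer cycles of larger affinity, so it does not decide whether the constant $2\pi$ is optimal under the stronger hypothesis that every cycle has affinity at most $F$.

Turning to applications, Eq.~(\ref{main}) keeps both of the uses proposed in Ref.~\cite{adib}. Given $\theta$, $K$ and one kinetic curve, it confines the other. Given $K$ and both curves, it provides a lower bound on the hidden field or driving force. A case of current interest is nuclear motion with spin-orbit coupling, where the two spin states feel opposite Berry forces. Such forces can separate spins very efficiently in isolated model systems \cite{wu}, and how much of the effect survives friction has been studied in particular models \cite{berry}. Whenever the nuclei obey Eq.~(\ref{langevin}) and start in local equilibrium, Eq.~(\ref{casimir}) identifies the yields of $B$ for the two spins as $c_\uparrow=\cf$ and $c_\downarrow=K\crv$. Equation~(\ref{logform}) then limits their ratio on every potential surface and at every time. For example, yields of $0.2$ and $0.1$ in a reaction with $K=1$ require $\sin\theta\ge\ln2/\ln50$, so that $\|\Omega\|$ must reach about $0.18$ somewhere on the surface.

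The network result also covers multi-molecular reactions whose mass-action steady state is complex balanced, meaning that the total fluxes into and out of each complex are equal. On a finite class of mutually accessible compositions, the stationary distribution is then proportional to a product of Poisson weights \cite{ack}. The stationary flux of a reaction is consequently its macroscopic flux times a factor that depends only on the numbers of spectator molecules. The current thus splits into copies of the cycles of the reaction scheme. Taking $A$ and $B$ to be sets of compositions, Eq.~(\ref{main}) holds with $F$ equal to the largest affinity of those cycles, whatever the number of molecules.

To summarize, the proportionality between forward and reverse kinetic curves, Eq.~(\ref{adib}), is the case $\theta=0$ of a relation, Eq.~(\ref{main}), that does not require microscopic reversibility. Like the original symmetry, it involves only measurable concentrations and holds without reference to rate constants or elementary steps. The irreversibility enters through one angle, fixed by the ratio of gyroscopic force to friction or by the affinity of a single cycle, and in neither case can this angle be replaced by a smaller one.

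\end{document}
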